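\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of one-point concentration\\ of the equitable chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heckel proved that, for fixed $0<p<1-e^{-2}$, the equitable chromatic number of $G(n,\lfloor p\binom n2\rfloor)$ is concentrated on one value along a subsequence of the integers. We give a short, self-contained proof for the whole range of $p$. It uses only Stirling's formula, elementary counting and the first two moments. The proof also gives a closed formula for the subsequence, and the same conclusion for $G(n,p)$.
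\end{abstract}

\section{Introduction}

A proper vertex colouring is \emph{equitable} if its class sizes differ by at most one. The least number of colours in an equitable colouring of $G$ is denoted by $\chi_=(G)$. Throughout, we fix $0<p<1-e^{-2}$ and put
\[
q=1-p,\qquad b=1/q,\qquad \gamma(n)=2\log_b n-2\log_b\log_b n-2\log_b2 .
\]
We write whp for ``with probability tending to $1$''.

\begin{theorem}[Heckel \cite{H}]\label{thm:H}
There is a strictly increasing sequence of integers $(n_j)_{j\ge1}$ such that $j\mid n_j$ for all large $j$, $\gamma(n_j)=j+o(1)$, and whp as $j\to\infty$,
\[
\chi_=\Bigl(G\bigl(n_j,\lfloor p\tbinom{n_j}2\rfloor\bigr)\Bigr)=n_j/j .
\]
\end{theorem}

\paragraph{Previous work.}
Krivelevich and Patk\'os \cite{KP} had shown that $\chi_=\sim\chi$ whp in dense random graphs. The proof of Theorem~\ref{thm:H} in \cite{H} defines $n_j$ implicitly, with the help of four first moment lemmas. It then bounds a second moment by classifying pairs of partitions according to the number of intersections of each size. There are three ranges of overlap, each with its own method, and the main counting estimates are five lemmas imported from the long paper \cite{H18}.

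Heckel and Panagiotou \cite{HP} later proved two-point concentration for all $n$ in the smaller range $p<1-1/e$. They deduce it from an elaborate second moment theorem for general class sizes. Petkov \cite{Pe} recently gave another overlap analysis, for cocolourings of $G(n,1/2)$. It bounds the normalised second moment by $\exp(o(n/\log^4n))$, whereas $1+o(1)$ is needed here. We know of no proof of Theorem~\ref{thm:H} simpler than the original one.

\paragraph{What is new.}
Our contribution is a much shorter proof that imports no result about random graphs. With no extra work it gives a stronger statement. For $j\ge2$ define
\begin{equation}\label{eq:def}
\kappa_j=e\,b^{j/2}\Bigl(\frac{j!}{j^j}\Bigr)^{1/(j-1)},\qquad
k_j=\Bigl\lceil \kappa_j+\frac{(b-1)j}{4}+\frac{\log j}{2}\Bigr\rceil,\qquad
n_j=jk_j .
\end{equation}

\begin{theorem}\label{thm:main}
For any integers $m_j=p\binom{n_j}{2}+o(n_j\log j)$, whp $\chi_=(G(n_j,m_j))=k_j$.
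\end{theorem}

This implies Theorem~\ref{thm:H}. Indeed, Stirling's formula gives $k_j\sim\kappa_j\sim b^{j/2}$. Hence $2\log_b n_j\sim j$ and $\gamma(n_j)=2\log_b\bigl(n_j/(2\log_b n_j)\bigr)=j+o(1)$. Also $n_{j+1}/n_j\to\sqrt b>1$, so the sequence is strictly increasing from some $j_0\ge2$ on, and we may put $n_j=j$ for $j<j_0$.

Theorem~\ref{thm:main} also shows that \emph{whp $\chi_=(G(n_j,p))=k_j$}. By Chebyshev's inequality, the number of edges of $G(n_j,p)$ is whp within $n_j\sqrt{\log j}$ of its mean. Condition on this number, and apply the theorem to the worst $m_j$ in that interval.

\paragraph{The method.}
As in \cite{H}, we take two moments of the number of partitions into independent $j$-sets. There are three simplifications.
\begin{enumerate}
\item Using one colour fewer divides the first moment by at least $j^{j-o(j)}$. The choice \eqref{eq:def} makes the first moment $j^{j/2+o(j)}$, which leaves room on both sides.
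\item This room lets us lose a factor $e^{O(j)}$ on pairs of partitions with few one-vertex intersections. So a crude count, which factorises over the classes, is enough for these pairs.
\item For all other pairs we sum over \emph{subgraphs} of the overlap. We never count partitions with a prescribed overlap. One generating function, evaluated at three points, does all the work.
\end{enumerate}
The subgraph expansion is that of Fortuin and Kasteleyn \cite{FK}; Riordan \cite{R} used such an expansion for second moments of spanning subgraphs. The numbers $T_i$ below, and their estimation by consecutive ratios, are essentially those of \cite{H,H18}. The fact that large intersections match up the classes of two partitions is also used in \cite{H18,Pe}. A superpolynomial first moment is assumed in \cite{HP}, where varying $m$ to reach $G(n,p)$ is suggested for a related parameter.

\section{The first moment}

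We drop the index $j$. All asymptotics are for $j\to\infty$, implied constants may depend on $p$, and $(x)_r=x(x-1)\cdots(x-r+1)$. Since $k\sim b^{j/2}$, every fixed power of $j$ is $k^{o(1)}$. Since $b<e^2$, we can fix $\delta\in(0,1/2)$ such that
\begin{equation}\label{eq:delta}
k\,e^{-(1-2\delta)j}\to0 .
\end{equation}
This is our only use of the upper bound on $p$. Put
\[
N=\binom n2,\qquad f=k\binom j2=\frac{n(j-1)}2,\qquad \lambda=\frac{(b-1)(j-1)^2}{2}.
\]

The probability that $t$ given pairs are all non-edges of $G=G(n,m)$ is
\[
\psi(t)=\prod_{i=0}^{t-1}\Bigl(1-\frac m{N-i}\Bigr).
\]
For $i\le 2f$ the factors lie between $1/\beta$ and $\theta$, where
\[
\theta=1-\frac mN=q+o\Bigl(\frac{\log j}n\Bigr),\qquad
\beta=\Bigl(1-\frac m{N-2f}\Bigr)^{-1}=b+O\Bigl(\frac jn\Bigr).
\]
Thus $\theta^r\sim q^r$ and $\beta^r\sim b^r$ uniformly for $0\le r\le j^2$. In particular,
\begin{equation}\label{eq:scale}
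k\,\theta^{j/2}\to1 .
\end{equation}
More precisely, for $i\le2f$ the factor with index $i$ equals
\[
\theta\Bigl(1-\frac m{N-m}\cdot\frac i{N-i}\Bigr)
=\theta\exp\Bigl(-\frac{(b-1)i}N+O\Bigl(\frac{j^2}{n^2}\Bigr)\Bigr).
\]
As $(b-1)f^2/N=\lambda+o(1)$, multiplying these factors gives
\begin{equation}\label{eq:psi}
\psi(f)\sim\theta^fe^{-\lambda/2},\qquad
\psi(2f)\sim\theta^{2f}e^{-2\lambda}\sim e^{-\lambda}\psi(f)^2 .
\end{equation}

Let $\cP$ be the set of unordered partitions of the vertex set into $k$ classes of size $j$, and let $P=|\cP|=n!/(j!^k\,k!)$. Let $X$ count the members of $\cP$ whose classes are all independent in $G$, and put $\mu=\E X=P\psi(f)$. By Stirling's formula and the definition of $\kappa$,
\[
Pq^f\sim\sqrt j\,\Bigl(\frac{j^j}{j!}\Bigl(\frac ke\Bigr)^{j-1}q^{\binom j2}\Bigr)^k
=\sqrt j\,\Bigl(\frac k\kappa\Bigr)^{(j-1)k}.
\]
Since $k-\kappa=O(j)$, we have $k\log(k/\kappa)=k-\kappa+o(1)$. So \eqref{eq:def} gives
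\[
\log(Pq^f)=\lambda/2+\tfrac12j\log j+O(j).
\]
Finally $(\theta/q)^f=j^{o(j)}$, and therefore, by \eqref{eq:psi},
\begin{equation}\label{eq:mu}
\mu=j^{\,j/2+o(j)} .
\end{equation}

\begin{lemma}\label{lem:lower}
Whp $\chi_=(G)\ge k$.
\end{lemma}

\begin{proof}
We show that the expected number of unordered equitable colourings with $k-h$ classes, summed over $1\le h<k$, tends to zero.

Suppose that $h(j+1)\le k$. Then $hj$ classes have size $j+1$ and the others have size $j$, so $f+h\binom{j+1}2$ pairs lie inside classes. As $j!^h\le(hj)!$, the number of such partitions is
\[
P\cdot\frac{j!^h}{(hj)!}\cdot\frac{(k)_{h(j+1)}}{(j+1)^{hj}}
\le P\bigl(k^{j+1}j^{-j}\bigr)^h .
\]
By \eqref{eq:scale} and \eqref{eq:mu}, these values of $h$ contribute at most
\[
\mu\sum_{h\ge1}\bigl((k\theta^{j/2})^{j+1}j^{-j}\bigr)^h=j^{-j/2+o(j)} .
\]

Suppose that $h(j+1)>k$. Then every class has at least $j+1$ vertices, so at least $nj/2$ pairs lie inside classes. By \eqref{eq:delta}, the number of partitions is at most
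\[
\frac{(k-h)^n}{(k-h)!}\le\frac{k^n}{k!}\,(ke^{-j})^h\le\frac{k^n}{k!}.
\]
Since $\log k!\sim\frac n2\log b$, these values of $h$ contribute at most $k\,(k\theta^{j/2})^n/k!=b^{-n/2+o(n)}$.
\end{proof}

\section{The second moment}

Fix $\pi\in\cP$ and call its classes \emph{blocks}. For $\sigma\in\cP$, let $E(\sigma)$ be the set of the $f$ pairs that lie inside classes of $\sigma$, and put $d(\sigma)=|E(\sigma)\cap E(\pi)|$. The \emph{cells} of $\sigma$ are the nonempty intersections of its classes with the blocks. Let $\eps=q^2$. Call $\sigma$ \emph{near} if at most $\eps k$ of its cells are singletons, and \emph{far} otherwise.

\begin{lemma}\label{lem:near}
$\displaystyle\sum_{\sigma\ \mathrm{near}}\theta^{f-d(\sigma)}\le e^{O(j)}$.
\end{lemma}

\begin{lemma}\label{lem:far}
$\displaystyle\frac1P\sum_{\sigma\ \mathrm{far}}\beta^{d(\sigma)}\le(1+o(1))\,e^{\lambda}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
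Use $\psi(2f-d)\le\psi(f)\theta^{f-d}$ for near partitions and $\psi(2f-d)\le\psi(2f)\beta^d$ for far ones. By symmetry, the two lemmas, \eqref{eq:psi} and \eqref{eq:mu},
\[
\frac{\E X^2}{\mu^2}
=\frac1P\sum_{\sigma\in\cP}\frac{\psi(2f-d(\sigma))}{\psi(f)^2}
\le\frac{e^{O(j)}}\mu+(1+o(1))\,e^\lambda\frac{\psi(2f)}{\psi(f)^2}
=1+o(1).
\]
By Chebyshev's inequality, whp $X>0$, and so $\chi_=(G)\le k$. Lemma~\ref{lem:lower} gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
Call a cell \emph{large} if its size exceeds $4j/5$, and \emph{medium} if it is neither large nor a singleton. Suppose that the cells are given, with $c$ medium cells and $u\le\eps k$ singletons. The large cells must lie in distinct classes of $\sigma$. As $\sigma$ is unordered, we may place them in classes $1,2,\dots$ in a fixed order. Each medium cell then chooses one of the $k$ classes, and the singletons fill the $u$ remaining places. So at most $k^c\,u!\le k^c(\eps k)^u$ partitions $\sigma$ have these cells.

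Accordingly, give each partition of a single block into cells a \emph{weight}. This is the product of a factor $k$ for each medium cell, $\eps k$ for each singleton, and $\theta$ for each pair of vertices in different cells. Let $Y$ be the total weight of all partitions of one block. Since $f-d(\sigma)$ counts the pairs that lie in the same block but in different cells,
\[
\sum_{\sigma\ \mathrm{near}}\theta^{f-d(\sigma)}\le Y^k .
\]
It suffices to show that $Y\le1+O(j/k)$.

\emph{Partitions with a large cell.} Let this cell have size $j-s$, where $0\le s<j/5$. An $s$-set has at most $s!$ partitions, so there are at most $\binom js s!\le j^s$ possibilities. Each has weight at most $k^s\theta^{s(j-s)}$, so together they weigh at most $y_s=(n\theta^{j-s})^s$. By \eqref{eq:scale}, in this range of $s$,
\[
y_0=1,\qquad y_1=O(j/k),\qquad
y_{s+1}/y_s=n\theta^{j-2s-1}=O(jk^{-1/5})=o(1).
\]
So these partitions weigh at most $1+O(j/k)$ in total.

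\emph{Partitions with no large cell.} Write the weight as a product over the vertices, and use \eqref{eq:scale}. A singleton contributes $\eps k\,\theta^{(j-1)/2}=q^{3/2}+o(1)$. A vertex in a cell of size $i\in[2,4j/5]$ contributes
\[
k^{1/i}\theta^{(j-i)/2}\le 2k^{1/i+i/j-1}\le 2k^{-1/10},
\]
because the convex function $1/i+i/j$ is at most $9/10$ at both endpoints. The partition is determined if each vertex either declares itself a singleton or names the least vertex of its cell. So the total weight is at most
\[
\bigl(q^{3/2}+o(1)+2jk^{-1/10}\bigr)^j\le q^j=O(k^{-2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
\emph{Step 1: expanding over subgraphs.}
Regard a set $H\subseteq E(\pi)$ as a graph without isolated vertices, having $|H|$ edges and $v(H)$ vertices. By the binomial theorem,
\[
\beta^{d(\sigma)}=\sum_{H\subseteq E(\sigma)\cap E(\pi)}(\beta-1)^{|H|}.
\]
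Every $H$ in this sum avoids the singleton cells. So $v(H)<n-\eps k$ if $\sigma$ is far.

Generate a uniformly random $\sigma\in\cP$ by seating the $n$ vertices at random at $k$ tables with $j$ seats each. If $H\subseteq E(\sigma)$, then each component $C$ of $H$ sits at a single table. Hence
\[
\Pb\bigl(H\subseteq E(\sigma)\bigr)\le\frac1{(n)_{v(H)}}\prod_C k\,(j)_{v(C)} .
\]
For nonempty connected $C\subseteq E(\pi)$, and for $v\ge0$, define
\[
w(C)=(\beta-1)^{|C|}\,\frac{k\,(j)_{v(C)}}{n^{v(C)}},\qquad
a_v=\sum_{\substack{H\subseteq E(\pi)\\ v(H)=v}}\ \prod_{C\text{ component of }H}w(C).
\]
All terms are nonnegative, so we obtain
\begin{equation}\label{eq:sum}
\frac1P\sum_{\sigma\ \mathrm{far}}\beta^{d(\sigma)}
\le\sum_{0\le v<n-\eps k}a_v\,\frac{n^v}{(n)_v}.
\end{equation}

\emph{Step 2: the generating function.}
Let $A(z)=\sum_va_vz^v$. We claim that, for $1\le z\le e$,
\begin{equation}\label{eq:A}
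\log A(z)\le\lambda z^2+O\bigl(k(z/e)^j\bigr)+o(1).
\end{equation}
Dropping the condition that components are disjoint gives $A(z)\le\prod_C(1+w(C)z^{v(C)})$, where $C$ now ranges over all nonempty connected subgraphs. Thus $\log A(z)\le\sum_Cw(C)z^{v(C)}$.

The sum of $w(C)$ over the $f$ single edges is $(\beta-1)(j-1)^2/2=\lambda+o(1)$. For $3\le i\le j$, there are $k\binom ji$ choices for the vertex set of a graph $C$ with $i$ vertices. On each of them, $\sum_C(\beta-1)^{|C|}\le\beta^{\binom i2}\le2b^{\binom i2}$. So the graphs with $i$ vertices contribute at most $2T_i$ to $\sum_Cw(C)z^{v(C)}$, where
\[
T_i=k^2\binom ji\,(j)_i\;b^{\binom i2}\Bigl(\frac zn\Bigr)^i .
\]
By the definition of $\kappa$, and since $\kappa\le k$, the end terms satisfy
\[
T_3=O(j^3/k)=o(1),\qquad
T_j=kz^j\Bigl(\frac\kappa{ek}\Bigr)^{j-1}\le ek\Bigl(\frac ze\Bigr)^j .
\]
Moreover, uniformly for $3\le i<j$,
\[
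\frac{T_{i+1}}{T_i}=\frac{z(j-i)^2\,b^i}{(i+1)\,n}=b^{\,i-j/2+o(j)} .
\]
For $i\le3j/4$, multiplying these ratios gives $T_i=T_3\bigl(b^{(i-j)/2+o(j)}\bigr)^{i-3}\le2^{3-i}T_3$. For $i\ge3j/4$ the ratios are at least $2$, so $T_i\le2^{i-j}T_j$. Hence $\sum_{i=3}^jT_i\le2T_3+2T_j$, which proves \eqref{eq:A}.

\emph{Step 3: summing.}
Write $u=n-v$. From $\log(n)_v\ge\int_u^n\log x\,dx$ and $u/n\le e^{-v/n}$ we get
\begin{equation}\label{eq:fall}
\frac{n^v}{(n)_v}\le e^v\Bigl(\frac un\Bigr)^u\le e^{v^2/n}.
\end{equation}
By \eqref{eq:A} and \eqref{eq:delta},
\[
A(1)\le e^{\lambda+o(1)},\qquad A(e^{2\delta})\le e^{O(j^2)},\qquad A(e)\le e^{O(k)} .
\]
We apply these three bounds in turn to the sum in \eqref{eq:sum}, using \eqref{eq:fall} and $a_v\le A(z)z^{-v}$.
\begin{itemize}
\item The terms with $v\le j^3$ sum to at most $e^{j^6/n}A(1)\le(1+o(1))e^\lambda$.
\item A term with $j^3<v\le\delta n$ is at most $A(e^{2\delta})\,e^{-2\delta v}e^{\delta v}\le e^{O(j^2)-\delta j^3}=o(1/n)$.
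\item In every other term, $\eps k<u<(1-\delta)n$. The concave function $u\log(n/u)$ is at least $\eps k\log j$ at both ends of this interval, and hence throughout it. So the term is at most $A(e)(u/n)^u\le e^{O(k)-\eps k\log j}=o(1/n)$.
\end{itemize}
There are at most $n$ terms, so the sum is at most $(1+o(1))e^\lambda$.
\end{proof}

\end{document}
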